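\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\AGG}{\mathrm{AGG}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Moment Equilibria of the First-Price Auction:\\ Any Number of Moments and the Bayes-Nash Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kasberger's (2022) model of the first-price auction, bidders know only the range of bids and the mean of the winning bid, and they minimize maximal loss. His main theorem is that an equilibrium exists. We prove existence for every number $K$ of known moments and every bounded value distribution, in pure strategies if values are atomless. As $K$ grows, equilibria converge to the Bayes-Nash equilibrium if and only if the probability of outbidding the entire range vanishes. Maximal loss is then $O(\log K/K)$, and under mild conditions its exact order is $1/K$. For $K=1$, we correct the bidding function near the top of the range and strengthen existence to uniqueness.
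\end{abstract}

\section{Introduction}

This paper studies first-price auctions in which bidders know finitely many statistics of the bid distribution. Kasberger (2022) introduced such a model. His bidders know the lowest bid, the highest bid and the expected winning bid. They choose bids that minimize the maximal loss over all distributions with these statistics, and in equilibrium the statistics are correct. His main result (Theorem 1 there) is that every value distribution admits an equilibrium with a strictly increasing bidding function. He leaves higher moments open and suggests that Bayes-Nash equilibrium should emerge as their limit.

We prove that an equilibrium exists when bidders know the first $K$ moments of the winning bid, for every $K$, every number of bidders and every bounded value distribution (Theorem~\ref{thm:exist}). It can be taken to be pure if the value distribution is atomless. The proof for one moment uses an explicit bidding function and the intermediate value theorem. Neither is available here, and two new difficulties arise. A fixed point might lie on the boundary of the moment space, where maximal loss is discontinuous. Also, the moments of the winning bid are nonlinear in the strategy, so the usual purification arguments do not apply.

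We then confirm the conjectured limit. Equilibria differ in the probability $\theta$ with which a bidder outbids the entire range, and Theorem~\ref{thm:exist} provides equilibria with $\theta$ arbitrarily small. A sequence of equilibria converges to the Bayes-Nash equilibrium exactly when $\theta\to0$ (Theorem~\ref{thm:limit}). Maximal loss is at most a universal constant times $\log K/K$. If $\theta\le1/K$ and the lower tail of values is not extremely thin, it lies between two constant multiples of $1/K$ (Theorem~\ref{thm:loss}). The welfare loss is then also $O(1/K)$. This approximate efficiency takes the place of strict monotonicity, which cannot be guaranteed for all value distributions once $K$ is large (Corollary~\ref{cor:mono}).

Finally, the case $K=1$ needs a correction. Kasberger's bidding function is optimal among bids below the top of the range, but types close to the highest one do strictly better by outbidding the range (Example~\ref{ex}). We give the corrected function and show that a strictly increasing equilibrium still exists. We also prove that the equilibrium belief is unique, for the corrected function and for the original one (Theorem~\ref{thm:unique}).

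\subsection{Related Literature}

The model and the one-moment loss formulas are due to Kasberger (2022). The criterion goes back to Savage (1951). Kasberger and Schlag (2024) and Kumar and Mouchtaki (2025) apply it to a single bidder whose belief is not determined in equilibrium. Lehrer (2012) and Renou and Schlag (2010) define equilibria in which players know only part of their opponents' behavior. In Gretschko and Mass (2024) and Pudovikov, Wang and Zha (2026), the ambiguity concerns values rather than bids. We know of no earlier result on Kasberger's equilibrium with several moments, or on its uniqueness.

Several of our tools are classical. The geometry of moment spaces is treated in Karlin and Studden (1966). Polynomial approximation is a standard way to compare distributions with matching moments; see Kong and Valiant (2017) for the Wasserstein distance and Klivans and Meka (2013) for the L\'evy distance. Our kernel is a generalized Jackson kernel (DeVore and Lorentz, 1993). The new step is to use equilibrium behavior to remove the logarithm from the resulting bound. Our purification differs from that of Milgrom and Weber (1985). It combines semialgebraic geometry, used in game theory by Blume and Zame (1994), with Helly's theorem, used by Athey (2001). The proof of convergence is an approximate form of the envelope argument of Myerson (1981).

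\section{The Model}

\subsection{Basics}

There are $n\ge2$ risk-neutral bidders for one good. The highest bid wins and is paid, and ties are broken uniformly. Values are private and i.i.d.\ with distribution function $F$. The smallest and largest points of $\supp F$ satisfy $0\le\underline v<\overline v<\infty$. Throughout, $\alpha=(n-1)/n\in[1/2,1)$, and we identify distributions with their right-continuous distribution functions.

\subsection{Aggregate Moment Beliefs}

A \emph{belief} is a triple $(l,m,u)$ with $l<u$ and $m=(m_1,\dots,m_K)$. The bidder considers possible the winning-bid distributions in
\[
\cQ=\Big\{Q\text{ a distribution on }[l,u]:\ \int x^k\,dQ(x)=m_k\text{ for }k=1,\dots,K\Big\}.
\]
Under $Q$, her rivals bid independently from $Q^{1/n}$, so their highest bid has distribution $Q^\alpha$. Let $\cM\subset\mathbb R^K$ be the compact convex set of the first $K$ moments of distributions on $[0,1]$. The belief is \emph{interior} if its moment vector lies in the interior of $\cM$ after $[l,u]$ is rescaled to $[0,1]$. For $K=1$ this means $l<m<u$.

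Kasberger allows all bids in $\mathbb R_+$, takes infima over them, and lets the bid $u$ win with certainty. We make this convention explicit. Besides the \emph{ordinary} bids $b\in\mathbb R_+$, there is an isolated bid $u^+$, marginally above $u$. It beats every ordinary bid in $[l,u]$, is believed to win for sure, and counts as $u$ in payments and statistics.

Let $w(b,Q)$ be the probability that $b$ wins under $Q$, with $w(u^+,Q)=1$. The best attainable payoff and the maximal loss of a bid are
\[
\Pi_Q(v)=\max_{a\in\mathbb R}Q(a)^\alpha(v-a),\qquad L(b,v)=\sup_{Q\in\cQ}\big[\Pi_Q(v)-w(b,Q)(v-b)\big].
\]
A \emph{minimax bid} of type $v$ is a minimizer of $L(\cdot,v)$. We write $\overline\Pi(v)=\max_{Q\in\cQ}\Pi_Q(v)$.

\subsection{Aggregate Moment Equilibrium}

A strategy assigns a distribution of bids $\sigma(\cdot|v)$ to each $v\in\supp F$. Together with $F$, it induces a bid distribution $G$.

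\begin{definition}
A strategy and a belief form a \emph{$K$-moment equilibrium} if
\begin{enumerate}
\item for each $v\in\supp F$, every bid in the support of $\sigma(\cdot|v)$ is a minimax bid;
\item the first $K$ moments of $G^n$ are $m_1,\dots,m_K$;
\item the infimum and the supremum of the bids in item 1, over all types, are $l$ and $u$.
\end{enumerate}
We write $\theta$ for the probability of the bid $u^+$. The equilibrium is \emph{regular} if $\theta<1-F(\underline v)$.
\end{definition}

For $K=1$ and pure strategies, this is the symmetric case of Kasberger's aggregate moment equilibrium. Mixing is only among bids that are each optimal, so it provides no hedge.

\section{Existence of a $K$-Moment Equilibrium}

\subsection{Optimal Bids}

For $l\le b\le\min\{u,v\}$, the maximal loss of a bidder who loses all ties is
\[
L^\circ(b,v)=\max_{Q\in\cQ}\big[\Pi_Q(v)-Q(b-)^\alpha(v-b)\big].
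\]
We extend $L^\circ$ by $L^\circ(u^+,v)=L(u^+,v)=\overline\Pi(v)-(v-u)$.

\begin{proposition}\label{prop:basic}
Parts (a) and (b) concern interior beliefs.
\begin{enumerate}
\item[(a)] $L^\circ$ is jointly continuous in the bid, the value and the belief. It satisfies $L\le L^\circ\le2L$, and $L^\circ=L$ at bids below $u$.
\item[(b)] For $v\ge l$, every minimizer of $L^\circ(\cdot,v)$ on $[l,\min\{u,v\}]\cup\{u^+\}$ is a minimax bid. For $v>l$, every minimax bid lies strictly between $l$ and $v$.
\item[(c)] A regular equilibrium has an interior belief. In an equilibrium with an interior belief, $l=\underline v$ and no type bids above its value.
\end{enumerate}
\end{proposition}

An increasing affine change of units preserves the model. From now on we therefore take $\underline v=0$ and $\overline v=1$.

\subsection{Equilibrium Existence}

\begin{theorem}\label{thm:exist}
For every $K\ge1$, $n\ge2$, $F$ and $\theta\in(0,1-F(0))$, there is a $K$-moment equilibrium in which $u^+$ has probability $\theta$. If $F$ is atomless, the same holds for $\theta=0$, and the equilibrium can be chosen pure. Its bidding function is then monotone on each interval of a finite partition of $[0,1]$, whose size is bounded in terms of $n$ and $K$.
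\end{theorem}

When $\theta>0$, the belief $u$ is the top of the support of $G$. When $\theta=0$, almost every type makes an ordinary bid that minimizes maximal loss over $\mathbb R_+$ under uniform tie-breaking.

The proof perturbs the loss so that, under every interior belief, all but finitely many types have a unique optimal bid. Brouwer's theorem then gives a consistent belief, with $u$ adjusting to reach the target $\theta$. As the perturbation vanishes, the belief stays interior. Otherwise bidders would know a discrete bid distribution exactly and would overbid its atoms. The perturbed bidding functions have a bounded number of monotone pieces, which keeps their limit pure.

\section{A Single Moment}

\subsection{Optimal Bidding Function}

Let $K=1$ and $l=0<m<u$. Put $z=u/m$ and $p=(1-1/z)^\alpha$, and define
\[
\psi(y,z)=\begin{cases}\min\{y+y(1-y/z)^\alpha,\ 1+py\}&0\le y\le1,\\[2pt] y+p\,y\,g(y)&1\le y\le z,\end{cases}
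\qquad g(y)=\frac1{1-(1-1/y)^\alpha}.
\]
Kasberger's bidding function $\beta^\AGG$ solves $v=m\,\psi(\beta^\AGG(v)/m,z)$ for $v\le u/(1-p)$ and equals $u$ for higher values.

\begin{proposition}\label{prop:one}
The function $\psi$ is continuous and strictly increasing in $y$. Let $y^*(z)$ be the smallest $y$ with
\begin{equation}\label{eq:cut}
py\ge z-1\quad\text{and}\quad py+(1-p)\psi(y,z)\ge z.
\end{equation}
Then $0<y^*(z)<z$. Define the \emph{cutoff} $\hat v=m\,\psi(y^*(z),z)<u/(1-p)$. The highest minimax bid $\beta(v)$ equals $\beta^\AGG(v)$ for $v<\hat v$ and $u^+$ for $v\ge\hat v$. For $v>\hat v$, no bid below $u$ is a minimax bid.
\end{proposition}

Minimax bids need not be unique, and $\beta^\AGG$ already selects the highest one among the bids it considers. The new feature is the jump at $\hat v$. Kasberger's worst case for a high bid places an atom above that bid, which is impossible for $u^+$.

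\begin{example}\label{ex}
Take $n=2$, $m=3/8$ and $u=1/2$, so that $\beta^\AGG$ reaches $u$ at $v=1$. A type slightly below $1$ is told to bid some $b$ slightly below $1/2$. If her rival bids $0$ or $1/2$ with equal probability, her loss is at least $b/2\approx0.25$. The ordinary bid $0.51$ always wins, and its maximal loss is $\max\{v/2,v-3/8\}-(v-0.51)=0.135$.
\end{example}

Thus $\beta^\AGG$ is not optimal for all types in Kasberger's separating construction if values accumulate at $\overline v$. It is optimal in the variant of the model in which bids are capped at $u$ and ties are counted as lost. The next result covers both versions.

\subsection{Equilibrium Uniqueness}

\begin{theorem}\label{thm:unique}
Let $K=1$, and let $n$ and $F$ be arbitrary.
\begin{enumerate}
\item[(a)] For each $\hat v\in(0,1]$, exactly one interior belief with cutoff $\hat v$ forms an equilibrium together with $\beta$. For $\hat v=1$, this equilibrium is strictly increasing.
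\item[(b)] There is exactly one interior belief $(0,m,u)$ such that $\beta^\AGG$ first reaches $u$ at $v=1$ and $\int\beta^\AGG\,dF^n=m$.
\end{enumerate}
\end{theorem}

Part (b) says that the fixed point in Kasberger's proof is unique. In part (a), a strictly increasing equilibrium requires $\hat v=1$ unless $1$ is isolated in $\supp F$. Both parts rest on one observation: with the cutoff held fixed, the ratio of each positive type's bid to $m$ is strictly increasing in $u/m$.

\section{Many Moments}

\subsection{Equilibrium Loss}

Given an equilibrium, let $\varepsilon=\sup_{v\in\supp F}\min_bL(b,v)$ be the largest maximal loss of any type.

\begin{theorem}\label{thm:loss}
Consider any regular $K$-moment equilibrium.
\begin{enumerate}
\item[(a)] For all $n$ and $F$, we have $\varepsilon\le192\log_2(4K)/K$.
\item[(b)] If $\theta\le(1-F(0))/2$, then $\varepsilon\ge c/K$, where $c>0$ depends only on $n$ and $F$.
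\item[(c)] If $\theta\le1/K$ and $F(x)\ge\exp(-A/\sqrt x)$ on $(0,1]$, then $\varepsilon\le C/K$, where $C$ depends only on $n$ and $A$.
\end{enumerate}
\end{theorem}

The tail condition in (c) holds for some $A$ if $F$ has an atom at $0$, or if it is bounded below by a power of $x$ near $0$. No density is needed.

Part (a) holds for arbitrary beliefs, whereas part (c) uses equilibrium. A small loss prevents bids from bunching. The moments determine a distribution without bunching more precisely, and this in turn lowers the loss.

\begin{corollary}\label{cor:mono}
If $F$ has an atom in $(0,1)$, then for all large $K$ no $K$-moment equilibrium is pure and strictly increasing.
\end{corollary}

\subsection{Convergence to Bayes-Nash Equilibrium}

In the symmetric Bayes-Nash equilibrium, a bidder draws $\tau$ uniformly from $[0,1]$, has value $F^{-1}(\tau)$ and bids
\[
B_*(\tau)=\tau^{1-n}\int_0^\tau F^{-1}(t)\,d(t^{n-1}).
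\]
This includes the mixing at atoms of $F$. Let $G_*$ be the distribution of this bid.

\begin{theorem}\label{thm:limit}
Consider a regular $K$-moment equilibrium, and put $\gamma=2\varepsilon+n\theta$.
\begin{enumerate}
\item[(a)] The winner's expected value is within $n\gamma$ of the expected highest value.
\item[(b)] We have $\int_0^1|G^n-G_*^n|\le n(\gamma+\sqrt{2\gamma})$. If $\supp F$ has $J$ points, the integral is at most $nJ\gamma$. The same bounds apply to the difference in expected revenue.
\end{enumerate}
Moreover, along any sequence of $K$-moment equilibria with $K\to\infty$, the joint distribution of value and bid converges weakly to its Bayes-Nash counterpart if and only if $\theta\to0$.
\end{theorem}

Theorem~\ref{thm:exist} supplies equilibria with $\theta\le1/K$ for every $F$ and $K$. Under the tail condition, their welfare loss is $O(1/K)$. Their revenue is within $O(K^{-1/2})$ of Bayes-Nash revenue, and within $O(1/K)$ if $F$ has finite support.

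\section{Conclusion}

Moment equilibria exist for any number of moments, and they lead from Kasberger's model to Bayes-Nash equilibrium. Three questions remain open. For $K\ge2$ and atomless $F$, we do not know whether an equilibrium can be chosen increasing, or whether it is unique given $\theta$. We do not know whether the logarithm in Theorem~\ref{thm:loss}(a) is needed for very thin tails. Finally, the order $1/K$ is exact for the loss, but we do not claim that the rate $K^{-1/2}$ for the bid distribution is optimal.

\appendix
\section{Omitted Proofs}

We use three facts about moments.
\begin{enumerate}
\item[(M1)] A boundary point of $\cM$ is represented by exactly one distribution, which has finite support. Indeed, a supporting hyperplane gives a nonzero polynomial of degree at most $K$ that is nonnegative on $[0,1]$ and has integral zero. Its roots contain the support, and the moments determine the weights.
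\item[(M2)] An interior point has, for each $x\in[0,1]$, a representation with an atom at $x$. This follows from convexity.
\item[(M3)] Given a probability measure and $d$ integrable functions, some probability measure on the same space with at most $d+1$ support points has the same $d$ integrals (Richter, 1957).
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:basic}}

(a) The payoff $\Pi_Q(v)$ is continuous in $(Q,v)$ under weak convergence, and $Q(b-)$ is lower semicontinuous in $(Q,b)$. By compactness, the maximum in $L^\circ$ is attained and is upper semicontinuous.

For lower semicontinuity, rescale the range to $[0,1]$. Let bids $x_k\to x$ and moment vectors $\mu_k\to\mu$, with $\mu$ interior, and let $Q$ be a maximizer at the limit. Move the mass of $Q$ on $[x,x_k']$ to the point $x_k'=\min\{1,\max\{x,x_k\}+1/k\}$. The resulting moments tend to $\mu$. As $\mu$ is interior, mixing in a vanishing weight of another distribution makes them equal to $\mu_k$. This yields feasible $Q_k\to Q$ with $\limsup Q_k(x_k-)\le Q(x-)$, which proves lower semicontinuity. Continuity at $u^+$ follows from $\overline\Pi(v)=L^\circ(l,v)$.

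For $x_k=x<1$ and $\mu_k=\mu$, the construction even gives $\limsup Q_k(x)\le Q(x-)$. Hence $L=L^\circ$ below $u$. In general, a tie is won with probability at most $1/2$, so
\[
0\le\big(w(b,Q)-Q(b-)^\alpha\big)(v-b)\le\big(Q(b)^\alpha-w(b,Q)\big)(v-b)\le\Pi_Q(v)-w(b,Q)(v-b).
\]
This gives $L\le L^\circ\le2L$.

(b) Bids $b\le l$ and $b\ge v$ have maximal loss at least $\overline\Pi(v)=L^\circ(l,v)$. Ordinary bids in $[u,v]$ are no better than $u^+$. Together with (a), this proves the first claim.

Now let $v>l$, so that $\overline\Pi(v)>0$ by (M2). Choose $b\in(l,v)$ with $v-b<\overline\Pi(v)/2$. If $\Pi_Q(v)>\overline\Pi(v)/2$, the maximizer $a$ in $\Pi_Q(v)$ lies below $b$ and satisfies $Q(a)^\alpha\ge\overline\Pi(v)/(2(v-l))$. The payoff of $b$ is thus bounded away from zero over such $Q$. Hence $L(b,v)<\overline\Pi(v)$, which proves the second claim.

(c) Suppose that the equilibrium belief is not interior. By (M1), $\cQ=\{G^n\}$ and $G$ has finite support, so every type best responds exactly. Almost every ordinary bid $b$ lies on an atom of $G$, where $0<w(b,G^n)<G(b)^{n-1}$. It is a best response only if $v=b$ and $\Pi_{G^n}(v)=0$, that is, only if $v$ equals the lowest atom $b_0$ of $G$. Almost all other types bid $u^+$. Types below $b_0$ would earn a negative payoff from it, so $b_0\le\underline v$ and $\theta\ge1-F(\underline v)$.

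Now let the belief be interior. A type $v\le l$ has zero loss from bidding $v$. By (M2), any bid in $[l,u]$ above her value has positive maximal loss. Hence $l\le\underline v$, and with (b) no type bids above its value. If $l<\underline v$, then (a), (b) and compactness keep all minimax bids of types in $[\underline v,\overline v]$ away from $l$. This contradicts the range condition. \qed

\subsection{Preliminaries}

For a belief with $[l,u]\subset[0,1]$, let $\Delta$ be the least $\delta\ge0$ such that
\[
Q_1(a)^\alpha\le Q_2(a+\delta)^\alpha+\delta\qquad\text{for all }a\in\mathbb R\text{ and }Q_1,Q_2\in\cQ.
\]
This is the L\'evy diameter of $\{Q^\alpha:Q\in\cQ\}$.

\begin{lemma}\label{lem:levy}
For all $v\in[0,1]$, we have $\inf_bL(b,v)\le2\Delta$.
\end{lemma}
\begin{proof}
Choose $Q_1$ and $a\in[0,v]$ with $\overline\Pi(v)=Q_1(a)^\alpha(v-a)$. If $a+\Delta\ge v$, the bid $v$ has maximal loss $\overline\Pi(v)\le\Delta$. Otherwise, a bid just above $a+\Delta$ wins with probability at least $Q_1(a)^\alpha-\Delta$ under every $Q\in\cQ$. In the limit, its payoff is at least $(Q_1(a)^\alpha-\Delta)(v-a-\Delta)\ge\overline\Pi(v)-2\Delta$.
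\end{proof}

Given a strategy, write $V$ for a bidder's random value and $b$ for her bid. Put $W=G^{n-1}$ and $\Pi=\Pi_{G^n}$. Order bidders by their bids, with $u^+$ above $u$, and break ties by independent lotteries. A bidder's \emph{rank} $\tau$ is the probability that a given rival is ordered below her. It is uniform on $[0,1]$ and satisfies $G(b-)\le\tau\le G(b)$. She wins with probability $\tau^{n-1}$.

If no type bids above its value, then $G\ge F$, and hence
\begin{equation}\label{eq:pi0}
\Pi(v)\ge\Pi_0(v):=\tfrac v2F(v/2)^{n-1}>0\qquad\text{for }v>0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exist}}

Set $l=0$. Describe a belief by $u\in(0,1]$ and the moment vector $\mu$ of the winning bid divided by $u$. Type $v\in[0,1]$ chooses an action $x\in[0,\min\{1,v/u\}]\cup\{2\}$. An action $x\le1$ stands for the ordinary bid $ux$, and the action $2$ stands for $u^+$. For interior $\mu$, let $\Lambda(x,v;\mu,u)$ be the corresponding value of $L^\circ$. Both $\Lambda$ and the action set are continuous in their arguments, and minimizers of $\Lambda$ are minimax bids.

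\paragraph{Step 1: A perturbation with unique minimizers.}
We use two standard results (van den Dries, 1998, Chapters 2 and 3). First, sets defined from semialgebraic sets by quantifiers over real variables are semialgebraic. Second, in a semialgebraic family of functions of one variable, each member is monotone on each of a uniformly bounded number of intervals that partition its domain.

The function $\Lambda$ is a supremum over $a$ and $Q$ of an expression in $Q(a)$ and $Q(b-)$. By (M3), it suffices to consider distributions with at most $K+3$ atoms. Since $\alpha$ is rational, $\Lambda$ is semialgebraic.

Let $E$ be the set of $(\mu,u,v,s)$ for which $x\mapsto\Lambda(x,v;\mu,u)+sx$ has several minimizers. It is described by sign conditions on finitely many polynomials $P_j$. Let $D$ exceed all their degrees. Minimizers are monotone in $s$, so for fixed $(\mu,u,v)$ only countably many $s$ give a point of $E$. For fixed $(\mu,u)$, the section of $E$ in the $(v,s)$-plane therefore has empty interior. It is consequently covered by the zero sets of those $P_j(\mu,u,\cdot,\cdot)$ that are not identically zero. For $\eta>0$, the substitution $s=\eta v^D$ sends distinct monomials of such a polynomial to distinct powers of $v$, so the result is again nonzero. Hence, for every interior $\mu$, every $u$ and every $\eta>0$, the function
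\[
x\mapsto\Lambda(x,v;\mu,u)+\eta v^Dx
\]
has a unique minimizer for all but finitely many $v$.

Let $\xi(v;\mu,u,\eta)$ be the smallest minimizer. It is semialgebraic in all its arguments, so as a function of $v$ it has a number of monotone pieces bounded in terms of $n$ and $K$. It minimizes $\Lambda$ up to $2\eta$. It equals $2$ only if $v>u$, because otherwise the action $0$ is at least as good. In particular, bids never exceed values.

\paragraph{Step 2: Perturbed fixed points.}
Fix $\theta\in[0,1-F(0))$. Choose $d>0$ and $u_0\in(0,1)$ with $F(d)+3u_0/d<1-\theta$, and fix an interior point $\mu^0$ of $\cM$. Let $F_\eta=F$ if $F$ is atomless. Otherwise, let $F_\eta$ be atomless distributions on $[0,1]$ that converge weakly to $F$ as $\eta\to0$.

For $(\mu,u)\in\cM\times[u_0,1]$, draw $V$ from $F_\eta$ and put $x=\xi(V;(1-\eta)\mu+\eta\mu^0,u,\eta)$. Map $(\mu,u)$ to $(\mu',u')$, where $\mu'$ is the moment vector of the largest of $n$ independent copies of $\min\{x,1\}$, and $u'$ is the projection of
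\[
u+\Pr(x=2)-\theta-\eta
\]
onto $[u_0,1]$. By Step 1, Berge's theorem and dominated convergence, this map is continuous. Let $(\mu_\eta,u_\eta)$ be a fixed point given by Brouwer's theorem.

Let $G$ be the bid distribution at this fixed point. The belief set contains a mixture with weight $1-\eta$ on $G^n$. The $\alpha$-th power of this mixture is within $\eta^\alpha\le\sqrt\eta$ of $W$. Every type with $x\ne2$ therefore satisfies
\begin{equation}\label{eq:pert}
\Pi(V)-W(b-)(V-b)\le\min\Lambda(\cdot,V)+4\sqrt\eta.
\end{equation}

We have $u_\eta\ne1$, because nobody chooses the action $2$ at $u=1$. Suppose $u_\eta=u_0$. Then $\min\Lambda\le\Lambda(2,V)\le u_0$ and $\Pi(V)\ge V-u_0$. For small $\eta$, (\ref{eq:pert}) shows that types $V>d$ with $x\neq2$ have $\tau\ge G(b-)\ge1-3u_0/d$. Hence
\[
\Pr(x=2)\ge1-F_\eta(d)-3u_0/d>\theta+\eta
\]
for small $\eta$, and $u'>u_0$, a contradiction. Thus $u_\eta\in(u_0,1)$ and $\Pr(x=2)=\theta+\eta$.

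\paragraph{Step 3: The limit is interior.}
Let $\eta\to0$ along a sequence on which $(\mu_\eta,u_\eta)\to(\mu,u)$ and the law of $(V,x,\tau)$ converges weakly. In the limit, $V$ has law $F$, $\Pr(x=2)=\theta$, and the normalized winning bid has moments $\mu$. Moreover, $\tau$ is uniform, $b\le V$ and $\tau\le G(b)$.

Suppose $\mu$ lies on the boundary of $\cM$. By (M1), $G$ has finite support and the belief sets shrink to $\{G^n\}$. Their L\'evy diameters tend to zero, so by Lemma~\ref{lem:levy} the right-hand side of (\ref{eq:pert}) vanishes uniformly. In the limit, almost surely on $\{x\ne2\}$,
\[
\tau^{n-1}(V-b)\ge\Pi(V)\ge G(b)^{n-1}(V-b).
\]
Since $G(b)$ takes finitely many values, $\tau<G(b)$ almost surely. It follows that $V=b$ and $\Pi(V)=0$, so $V=0$ by (\ref{eq:pi0}). Then $\theta\ge1-F(0)$, a contradiction.

\paragraph{Step 4: The limit is an equilibrium.}
As $\mu$ is interior, Berge's theorem shows that the limit law of $(V,x)$ is concentrated on the closed set where $x$ minimizes $\Lambda(\cdot,V;\mu,u)$. Take its conditional distributions as the strategy. On the exceptional null set of types, use the smallest minimizer. Type $0$ bids $0$, and if $\theta>0$ some type bids $u^+$. All three equilibrium conditions hold.

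Now let $F$ be atomless. The functions $\xi$ have a bounded number of monotone pieces. By Helly's theorem, a further subsequence converges at every $v\in[0,1]$, and the limit again has a bounded number of monotone pieces. This limit minimizes $\Lambda(\cdot,v;\mu,u)$ for every $v$ and induces the limit law of $(V,x)$.

For each $\eta$, some $v_\eta\in\supp F$ chooses the action $2$. This action is optimal for any limit point $v^\dagger$ of the $v_\eta$. Assign it to $v^\dagger$. No distribution changes, and the range condition now holds for $\theta=0$ as well. \qed

\subsection{Proof of Proposition~\ref{prop:one}}

We first recompute $L^\circ$, following Kasberger (2022). Markov's inequality gives $Q(a)\le(u-m)/(u-a)$ for $a<u$ and $Q(b-)\ge1-m/b$ for $b>0$. The first bound is attained by the distribution on $\{a,u\}$ if $a\le m$. The second is attained by the distribution on $\{0,b\}$ if $b\ge m$.

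The derivative of $(u-a)^{-\alpha}(t-a)$ in $a$ has the sign of $\alpha(t-a)-(u-a)$. This expression increases in $a$, and it is negative if $t\le u$. Taking $t=b$, a deviation from $b$ to $a<b$ gains at most $Q(a)^\alpha(b-a)\le pb$, with equality for $a=0$ and the distribution on $\{0,u\}$. Taking $t=v$, the largest gain from deviations to $a\ge b$ is
\[
\lambda(b,v)=\begin{cases}\max\big\{\big(\frac{u-m}{u-b}\big)^\alpha(v-b),\ v-m\big\}&b\le m,\\[2pt] (v-b)\big(1-(1-m/b)^\alpha\big)&b\ge m.\end{cases}
\]
This is nonincreasing in $b$. Hence $L^\circ(b,v)=\max\{pb,\lambda(b,v)\}$ for ordinary bids, and $\overline\Pi(v)=\max\{pv,v-m\}$. The equation $pb=\lambda(b,v)$ is equivalent to $v=m\psi(b/m,z)$.

On $[0,1]$, the function $\psi(\cdot,z)$ is concave and attains its maximum $1+p$ only at $y=1$. It is therefore strictly increasing there, and it clearly is on $[1,z]$. Also $m\psi(z,z)=u/(1-p)$. So for $v\le u/(1-p)$, the bid $\beta^\AGG(v)$ is the largest ordinary minimizer of $L^\circ$, with loss $p\beta^\AGG(v)$. For higher values, the loss $L^\circ$ of every ordinary bid exceeds $pu$.

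On the other hand, $L(u^+,v)=\max\{u-m,\,u-(1-p)v\}$ is nonincreasing in $v$. At $v=m\psi(y,z)$, the inequality $L(u^+,v)\le p\beta^\AGG(v)$ is exactly (\ref{eq:cut}). It fails at $y=0$. It holds strictly at $y=z$, because $p>1-1/z$. The claims now follow from Proposition~\ref{prop:basic}. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}

By Proposition~\ref{prop:basic}(c), we may take $l=0$. Note that $p$ increases strictly in $z$.

\paragraph{Step 1: $y^*$ is continuous and strictly increasing.}
The left-hand sides of (\ref{eq:cut}) are continuous in $(y,z)$ and strictly increasing in $y$, which gives continuity. The first inequality reads $y\ge(z-1)/p$, and $(z-1)/p=z^\alpha(z-1)^{1-\alpha}$ increases strictly in $z$. For $0<y\le1$, the second inequality is the conjunction of
\[
(1-p)y\ge z^\alpha(z-y)^{1-\alpha}\qquad\text{and}\qquad(2-p)y\ge1+\frac{z-1}p.
\]
For $1\le y<z$, it reads
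\[
(1-p)\,y\,g(y)\ge\frac{z-y}{z-1}\cdot\frac{z-1}p.
\]
In each case the left-hand side decreases strictly in $z$ and the right-hand side increases. So if (\ref{eq:cut}) holds at $(y,z')$ and $\max\{1,y\}<z<z'$, it holds strictly at $(y,z)$. Together with $y^*(z)<z$, this gives $y^*(z)<y^*(z')$.

\paragraph{Step 2: A ratio inequality.}
We claim that
\begin{equation}\label{eq:ratio}
\frac{\psi(y,z')}{\psi(y',z')}\le\frac{\psi(y,z)}{\psi(y',z)}\qquad\text{for }0<y<y'\le z<z'.
\end{equation}
Call the three branches $\psi_1=y+y(1-y/z)^\alpha$, $\psi_2=1+py$ and $\psi_3=y+pyg(y)$. With $p'=dp/dz$, the derivatives of their logarithms in $z$ are
\[
\frac{\alpha yz^{-2}(1-y/z)^{\alpha-1}}{1+(1-y/z)^\alpha},\qquad\frac{p'y}{1+py},\qquad\frac{p'g(y)}{1+pg(y)}.
\]
Each increases in $y$, and all three agree at $y=1$.

The difference $\psi_1-\psi_2$ is strictly concave in $y$, negative at $0$ and zero at $1$. Hence $\psi=\psi_1$ up to some $y_1\le1$, and $\psi=\psi_2$ on $[y_1,1]$. For $y\le1$ we also have $\partial_z\psi_1\le p'y=\partial_z\psi_2$, so the switch at $y_1$ does not lower the derivative. The right derivative of $\log\psi$ in $z$ is thus nondecreasing in $y$. Integrating from $z$ to $z'$ gives (\ref{eq:ratio}).

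\paragraph{Step 3: The fixed point.}
In part (a), let $t(z)=y^*(z)$. In part (b), let $t(z)=z$ and $\hat v=1$. The beliefs under consideration are parametrized by $z\in(1,\infty)$ through $m=\hat v/\psi(t(z),z)$ and $u=zm$. The ratio $Y(v,z)$ of type $v$'s bid to $m$ equals $z$ for $v\ge\hat v$. For $v<\hat v$, it solves
\[
\psi(Y,z)\big/\psi(t(z),z)=v/\hat v.
\]
The range conditions hold automatically. The moment condition is $\Phi(z):=\int Y(v,z)\,dF^n(v)=1$, and $\Phi$ is continuous.

Let $0<v<\hat v$, $z<z'$ and $Y=Y(v,z)$. Steps 1 and 2 give
\[
\frac{\psi(Y,z')}{\psi(t(z'),z')}<\frac{\psi(Y,z')}{\psi(t(z),z')}\le\frac v{\hat v}.
\]
Hence $Y(v,z')>Y(v,z)$, and $\Phi$ is strictly increasing.

For $v<\hat v$ we have $Y\le\psi(Y,z)\le(v/\hat v)\,z/(1-p)$. Since $p\to0$ as $z\downarrow1$,
\[
\limsup_{z\downarrow1}\Phi(z)\le\int\min\{v/\hat v,1\}\,dF^n(v)<1.
\]
As $z\to\infty$, we have $\psi(t(z),z)\ge t(z)\ge z-1\to\infty$, while $\psi(y,z)$ stays bounded for bounded $y$. Thus $Y(v,z)\to\infty$ for each $v>0$, and $\Phi(z)\to\infty$. So $\Phi(z)=1$ has exactly one solution. \qed

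\subsection{Proof of Theorem~\ref{thm:loss} and Corollary~\ref{cor:mono}}

By Proposition~\ref{prop:basic}, $[l,u]\subset[0,1]$, bids do not exceed values, and an ordinary equilibrium bid $b$ of type $v$ has $L^\circ(b,v)\le2\varepsilon$. Hence
\begin{equation}\label{eq:atom}
v-b\ge\Pi_0(v)-2\varepsilon\qquad\text{and}\qquad\tfrac12\,Q(\{b\})\,(v-b)\le2\varepsilon\quad\text{for all }Q\in\cQ.
\end{equation}
The second inequality uses $Q(b)^\alpha-Q(b-)^\alpha\ge\alpha\,Q(\{b\})$.

A bidder who makes an ordinary bid has $\tau\ge G(b-)$. One who bids $u^+$ has $\tau\ge1-\theta$ and $V-u\ge\Pi(V)-\varepsilon$. With $\gamma=2\varepsilon+n\theta$, both cases give
\begin{equation}\label{eq:rank}
\tau^{n-1}(V-b)\ge\Pi(V)-\gamma\qquad\text{almost surely.}
\end{equation}

For $Q_1,Q_2\in\cQ$, put $W_i=Q_i^\alpha$. Let $S_i(t)=Q_i(t^2)$ for $t\ge0$, and $S_i(t)=0$ for $t<0$.

\begin{lemma}\label{lem:kernel}
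Let $r\ge2$ be an integer, $h=24r/K$ and $s\in[0,1]$. Suppose that $c_0,c_1\ge0$ satisfy
\[
\omega(t):=[S_1(s)-S_1(s-t)]+[S_2(s+2t)-S_2(s)]\le c_0+c_1t\qquad\text{for all }t>0.
\]
Then $S_1(s)-S_2(s+2h)\le2\cdot4^{-r}(c_0+c_1h)$.
\end{lemma}
\begin{proof}
We may assume $h\le1$, since otherwise $S_2(s+2h)=1$. Let $N$ be the largest odd integer not above $K/r+1$. Then $N\ge K/(2r)$. Let $Z$ have a density on $[-3,3]$ proportional to
\[
\big(\sin(N\arcsin(t/3))/t\big)^{2r}.
\]
As $N$ is odd, this is an even polynomial of degree $2r(N-1)\le2K$.

The variable $\zeta=N|Z|/3$ has a density on $[0,N]$ proportional to $(\sin(N\arcsin(\zeta/N))/\zeta)^{2r}$. This expression is at least $4^{-r}$ on $[0,1]$ and at most $\zeta^{-2r}$ everywhere. Hence
\[
\E[\zeta;\zeta>4]\le4^r\int_4^\infty\zeta^{1-2r}\,d\zeta\le8\cdot4^{-r}.
\]
Since $|Z|\le h\zeta/4$, we obtain $\E[|Z|;|Z|>h]\le2h\,4^{-r}$ and $\Pr(|Z|>h)\le2\cdot4^{-r}$.

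Put $y=s+h\le2$. On $[-1,1]$, the function $t\mapsto\Pr(|t+Z|\le y)$ is an even polynomial of degree at most $2K$. Evaluated at $t=\sqrt x$, it is a polynomial in $x$ of degree at most $K$, so it has the same integral under $Q_1$ and $Q_2$. For $t\ge0$,
\[
\mathbf 1\{t\le y-|Z|\}\le\mathbf 1\{|t+Z|\le y\}\le\mathbf 1\{t\le y+|Z|\}.
\]
Therefore $\E\,S_1(y-|Z|)\le\E\,S_2(y+|Z|)$. Splitting according to whether $|Z|\le h$ gives
\[
S_1(s)-S_2(s+2h)\le\E[\omega(|Z|);|Z|>h],
\]
and the claim follows.
\end{proof}

\paragraph{Part (a).}
The case $K=1$ is trivial. Otherwise, apply Lemma~\ref{lem:kernel} with $c_0=2$, $c_1=0$ and $r=\lceil\log_2K\rceil+1\le\log_2(4K)$. This gives $S_1(s)-S_2(s+2h)\le K^{-2}$. Since $\alpha\ge1/2$,
\begin{equation}\label{eq:crude}
W_1(s^2)\le W_2((s+2h)^2)+1/K.
\end{equation}
As $\min\{1,(s+2h)^2\}\le s^2+4h$, we get $\Delta\le4h\le96\log_2(4K)/K$. Lemma~\ref{lem:levy} completes the proof.

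\paragraph{Part (b).}
Choose $d>0$ with $f:=(1+F(0))/2-F(d)>0$. The event that $V>d$ and the bid is ordinary has probability at least $f$. Winners in this event therefore account for mass at least $f^n$ of $G^n$.

By (M3), this part of $G^n$ can be replaced by at most $K+1$ atoms, located at ordinary equilibrium bids of types above $d$, without changing its mass or its moments. So some $Q\in\cQ$ has an atom of size at least $f^n/(K+1)$ at such a bid. By (\ref{eq:atom}),
\[
\frac{f^n}{2(K+1)}\big(\Pi_0(d)-2\varepsilon\big)\le2\varepsilon,\qquad\text{so}\qquad\varepsilon\ge\frac{f^n\,\Pi_0(d)}{4K+6}.
\]

\paragraph{Part (c).}
Below, $C$ denotes constants that depend only on $n$ and $A$. We have $\gamma\le4\Delta+n/K$. By part (a), we may assume that $K$ is so large that $\gamma,\Delta\le K^{-1/2}$. We show that, for all $s\in[0,1]$ and $Q_1,Q_2\in\cQ$,
\begin{equation}\label{eq:boot}
W_1(s^2)\le W_2(s^2+C/K)+C/K+\Delta/2.
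\end{equation}
This implies $\Delta\le C/K+\Delta/2$, and Lemma~\ref{lem:levy} then gives the result.

Fix $s$ and put
\[
\kappa=\tfrac12\Pi_0(s^2/8)=\tfrac{s^2}{32}F(s^2/16)^{n-1}.
\]
For $s>0$, the tail condition gives $s\log(1/\kappa)\le C$.

Suppose first that $\kappa<K^{-1/2}$. Then $s\log K\le C$. With $h$ as in part (a), we get $4sh+4h^2\le C/K$, so (\ref{eq:crude}) implies (\ref{eq:boot}).

Now suppose that $\kappa\ge K^{-1/2}$, so that $\gamma,\Delta\le\kappa\le s^2/32$. Let $s^2/8\le b_1\le b_2$. A bidder with $b\in(b_1,b_2]$ has $\Pi(V)\ge2\kappa$, and hence $V-b\ge\kappa$ by (\ref{eq:rank}). Comparing (\ref{eq:rank}) with $\Pi(V)\ge W(b_2)(V-b_2)$ gives
\[
\big(W(b_2)-\tau^{n-1}\big)\kappa\le\gamma+b_2-b_1.
\]
Letting $\tau\downarrow G(b_1)$ yields $W(b_2)-W(b_1)\le(\gamma+b_2-b_1)/\kappa$. This bound is trivial if there are no such bidders.

Since $G^n\in\cQ$, each $W_i$ is within L\'evy distance $\Delta$ of $W$. The map $x\mapsto x^{1/\alpha}$ is $2$-Lipschitz on $[0,1]$. With $\rho=\gamma+4\Delta\le8\Delta+n/K$, we therefore have
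\[
Q_i(b_2)-Q_i(b_1)\le2(b_2-b_1+\rho)/\kappa\qquad\text{for }s^2/4\le b_1\le b_2.
\]
For $t\le s/2$, this gives $\omega(t)\le(16t+4\rho)/\kappa$. For $t>s/2$, the same bound follows from $\omega\le2$.

Apply Lemma~\ref{lem:kernel} with $r=\lceil2\log_2(1/\kappa)\rceil+3$, for which $4^{-r}\le\kappa^4/64$. We obtain
\[
S_1(s)-S_2(s+2h)\le\kappa^3(h/2+\rho/8).
\]
Next,
\[
S_1(s)^{1-\alpha}\ge W_1(s^2)\ge W(s^2-\Delta)-\Delta\ge F(s^2/16)^{n-1}-\Delta\ge\kappa.
\]
For $x\ge x'\ge0$ and $x>0$, we have $x^\alpha-(x')^\alpha\le(x-x')/x^{1-\alpha}$. Hence
\[
W_1(s^2)-W_2((s+2h)^2)\le\kappa^2(h/2+\rho/8)\le sh+\Delta/2+n/K.
\]
Finally, $r\le C/s$ and $r\le\log_2K+4$, so $sh$ and $h^2$ are at most $C/K$. This proves (\ref{eq:boot}).

\paragraph{The corollary.}
Let $F$ have an atom of size $f$ at $v_0\in(0,1)$. In a pure and strictly increasing equilibrium, only type $1$ can bid $u^+$, so the equilibrium is regular. The bid of type $v_0$ carries mass at least $f^n$ under $G^n$. By (\ref{eq:atom}), $f^n(\Pi_0(v_0)-2\varepsilon)\le4\varepsilon$. For large $K$, this contradicts part (a). \qed

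\subsection{Proof of Theorem~\ref{thm:limit}}

Write $q=\tau^{n-1}$ and $b=B(\tau)$, where $B$ is the quantile function of $G$. On $\mathbb R$, the function $\Pi$ is convex, nondecreasing and $1$-Lipschitz, and it vanishes on $(-\infty,0]$. From $\tau\le G(b)$ and (\ref{eq:rank}), almost surely,
\begin{equation}\label{eq:dual}
qv-\Pi(v)\le qB(\tau)\le qV-\Pi(V)+\gamma\qquad\text{for all }v\in\mathbb R.
\end{equation}

\paragraph{Part (a).}
Set $v=F^{-1}(\tau)$ in (\ref{eq:dual}) and take expectations. Since $F^{-1}(\tau)$ and $V$ have the same law, $n\,\E[qF^{-1}(\tau)]\le n\,\E[qV]+n\gamma$. The left-hand side is the expected highest value, and $n\,\E[qV]$ is the winner's expected value.

\paragraph{Part (b).}
For $d>0$, let $\Gamma(v)=(\Pi(v+d)-\Pi(v))/d$, which is nondecreasing. Setting $v=V\pm d$ in (\ref{eq:dual}) gives
\[
\Gamma(V-d)-\gamma/d\le q\le\Gamma(V)+\gamma/d.
\]
The event $\{V\le v\}$ has probability $F(v)$, so the essential supremum of $\tau$ on it is at least $F(v)$. Likewise, the essential infimum of $\tau$ on $\{V>v\}$ is at most $F(v)$. For $0<v<1$, both events have positive probability, and therefore
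\[
\Gamma(v-d)-\gamma/d\le F(v)^{n-1}\le\Gamma(v)+\gamma/d.
\]
Put $\Pi_*(v)=\int_0^vF^{n-1}$. Integrating, and using the Lipschitz property, gives $|\Pi-\Pi_*|\le d/2+\gamma/d$ on $[0,1]$. Optimizing over $d$ gives $|\Pi-\Pi_*|\le\sqrt{2\gamma}$.

By Young's inequality,
\begin{equation}\label{eq:young}
qB_*(\tau)=\max_{v\in[0,1]}\big[qv-\Pi_*(v)\big],
\end{equation}
and the maximum is attained at $F^{-1}(\tau)$. With (\ref{eq:dual}), this yields $q\,|B(\tau)-B_*(\tau)|\le\gamma+\sqrt{2\gamma}$ almost surely. The first bound follows from
\[
\int_0^1|G^n-G_*^n|=\int_0^1n\tau^{n-1}|B(\tau)-B_*(\tau)|\,d\tau.
\]

Suppose that $\supp F=\{v_1<\dots<v_J\}$. Use (\ref{eq:dual}) with $v=v_{j+1}$ on $\{V\le v_j\}$, and with $v=v_j$ on $\{V>v_j\}$. Convexity of $\Pi$ and the same rank argument give
\[
\big|\Pi(v_{j+1})-\Pi(v_j)-F(v_j)^{n-1}(v_{j+1}-v_j)\big|\le\gamma.
\]
Hence $|\Pi-\Pi_*|\le(J-1)\gamma$ on $\supp F$. Only values in $\supp F$ enter the comparison of $B$ and $B_*$, so $q\,|B-B_*|\le J\gamma$. The revenue bounds follow because expected revenue equals $\int_0^1(1-G^n)$.

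\paragraph{Convergence.}
If $\theta\to0$, the equilibria are eventually regular, and $\gamma\to0$ by Theorem~\ref{thm:loss}(a). Then $B\to B_*$ almost everywhere. By (\ref{eq:dual}), under any weak limit of the law of $(V,\tau)$, the value $V$ attains the maximum in (\ref{eq:young}). This means $F(V-)\le\tau\le F(V)$, so $V=F^{-1}(\tau)$ almost surely. Hence the law of $(V,b)$ converges to that of $(F^{-1}(\tau),B_*(\tau))$.

Conversely, suppose that the laws converge but $\theta\ge\theta_0>0$ along a subsequence. Each $B$ in this subsequence is constant on $(1-\theta_0,1)$, and hence so is the limit $B_*$. This is impossible, because $B_*$ is strictly increasing on $(F(0),1)$. \qed

\end{document}
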